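# K-theoretic wall-crossing for small toric Calabi–Yau threefolds and their products with a line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nagao computed how the numerical Donaldson–Thomas invariants of a small toric Calabi–Yau threefold Y change across the real walls in the space of stability conditions. We compute the fully equivariant K-theoretic invariants of Y, and of the Calabi–Yau fourfold Y×ℂ with a tautological insertion. The formula covers every chamber, every framing and every small toric Y. It specializes to Nagao's theorem. It also proves the Cao–Kool–Monavari vertex formulas for [ℂ⁴/ℤ_r] and [ℂ⁴/ℤ₂×ℤ₂], and the Cao–Toda wall-crossing conjecture. The main step shows that, for symmetric quivers with potential, the threefold invariants determine the fourfold invariants.

## 1. Introduction

### 1.1 Setting

An affine toric Calabi–Yau threefold 𝒳 is *small* if its crepant resolutions have fibres of dimension at most one. There are two families. Each has a noncommutative resolution A, the Jacobi algebra of a quiver with potential (Q,ω) with vertex set I.

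**(a)** Take I=ℤ/N. Colour each edge i∈½+ℤ/N of the N-cycle by a letter c_i∈{ξ,η}. Let A be the path algebra over ℂ[ξ,η] of the doubled cycle, modulo
$$h_i^-h_i^+=c_i\,e_{i-1/2},\qquad h_i^+h_i^-=c_i\,e_{i+1/2}.$$
These are Nagao's algebras A_σ [N, §1.2, §1.4], and 𝒳={x₁x₂=∏c_i}. His loop at a vertex between two edges of the same colour is the other letter.

**(b)** Take A=ℂ[x₁,x₂,x₃]⋊(ℤ₂×ℤ₂) and 𝒳=ℂ³/(ℤ₂×ℤ₂). There are four vertices. Any two are joined by a pair of opposite arrows, both labelled by the same x_l.

Let T be a finite cover of the three-dimensional torus of 𝒳, acting on the arrows. We use the same symbol for a monomial function and its weight. The potential has weight κ=ξη in (a) and κ=x₁x₂x₃ in (b). The coordinate on the extra line ℂ has weight z=κ⁻¹. Write
$$[x]=x^{1/2}-x^{-1/2},\qquad \operatorname{Exp}f=\exp\sum_{n\ge1}\psi_n(f)/n,$$
where ψ_n raises every variable to the n-th power.

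A *framing* is a finite set of arrows f from a new vertex to vertices i(f), with arbitrary T-weights. Let w_i be the number ending at i. Attach a variable y_f to each, and put $y^v=\prod_f y_f^{v_{i(f)}}$. Call ζ∈ℝ^I *generic* if ζ·β≠0 for all nonzero β∈ℕ^I.

Section 2 defines the series Z_ζ(y,q) of K-theoretic fourfold invariants of ζ-stable framed A[φ]-modules. Setting all y_f=z gives the Nekrasov–Okounkov series of ζ-stable framed A-modules. Letting κ→1 then gives the numerical series.

### 1.2 Previous results

*Numerical and motivic invariants.* Nagao [N] treated the real walls in family (a), and Young [Y] the noncommutative chamber of (b). One-parameter motivic refinements were computed by Morrison–Nagao [MN] for (a); see Mozgovoy–Pioline [MP] for (b).

*Equivariant K-theory of threefolds.* Okounkov [O] proved Nekrasov's formula for points. Kononov–Okounkov–Osinenko [KOO] computed the two-leg vertex, with applications to stable pairs on the resolved conifold. Cirafici [Ci] conjectured formulas in the noncommutative chamber, and Thimm [Th] proved the one for [ℂ²/ℤ_r]×ℂ.

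*Fourfolds.* Kool–Rennemo [KR] proved the Nekrasov–Piazzalunga formula for ℂ⁴. Cao–Kool–Monavari [CKM] conjectured K-theoretic formulas for [ℂ⁴/ℤ_r] and [ℂ⁴/ℤ₂×ℤ₂]. X. Liu [L] proved the cohomological limit of the first. Cao–Toda [CT] conjectured a cohomological wall-crossing formula for the resolved conifold times ℂ, and verified special cases.

*General wall-crossing.* Equivariant wall-crossing identities, expressed through Lie brackets of semistable classes, are known in dimension three [KLT] and dimension four [BKLT]. They do not by themselves evaluate the series considered here.

### 1.3 New results

**Theorem A.** *Let (Q,ω) be any symmetric quiver with T-homogeneous potential satisfying the finiteness condition (H) of §2. There are rational functions Ω_α in the square roots of the T-weights, independent of ζ, y and the framing, such that for all generic ζ*
$$Z_\zeta=\operatorname{Exp}\Big(\sum_{\zeta\cdot\alpha<0}[y^\alpha]\,\Omega_\alpha\,q^\alpha\Big).$$

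Let B be a T-scheme with finitely many fixed points, whose Zariski cotangent spaces contain no trivial weight. Put
$$\mathsf N(B)=\sum_{p\in B^T}\ \prod_{u\in \mathrm{wt}(T_p^*B)}\frac{[\kappa/u]}{[u]} .$$
For J⊂I let e_J be its indicator vector, and let δ=e_I. Set
$$\Delta_+=\{m\delta+e_J:\ m\ge0,\ \emptyset\ne J\subset I\text{ connected in }Q\}.$$
Define N_J by the following table, where Y is the crepant resolution of 𝒳 specified in §5.

| J | N_J |
|---|---|
| J=I | 𝖭(Y) |
| (a), the two boundary edges have different colours | 1 |
| (a), both boundary edges have colour c | [c]/[κ/c] |
| (b), J has one or three elements | 1 |
| (b), J is a pair joined by x_l | [κ/x_l²]/[x_l²] |

**Theorem B.** *For every algebra in (a) or (b), every framing and every generic ζ,*
$$\boxed{\,Z_\zeta=\operatorname{Exp}\Big(\frac1{[\kappa]}\sum_{\substack{\alpha=m\delta+e_J\in\Delta_+\\ \zeta\cdot\alpha<0}}[y^\alpha]\,N_J\,q^\alpha\Big).}$$

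Thus crossing the real wall α^⊥, where J≠I, multiplies the series by Exp([y^α]N_Jq^α/[κ]). The terms with J=I give the imaginary wall. Section 7 derives Nagao's theorem and the conjectures of [CKM] and [CT].

To my knowledge Theorem B is new outside the special cases listed above, already for threefolds. The only enumerative input is Okounkov's formula for ℂ³. In particular, the case N=1 deduces the formula of [KR] from that of [O].

The proof of Theorem A uses non-abelian localization [TW, HL], which Karpov–Moreira [KM] have also applied to wall-crossing. A fourfold version of their work is announced in [BKLT]. The point here is that for our integrand only the leading term on each stratum survives. The resulting identity has the same shape as the motivic formula for framed objects [Mo].

## 2. The invariants

In §§2–4, Q is any *symmetric* quiver: it has as many arrows i→j as j→i. A torus T scales the arrows, ω has weight κ≠1, and z=κ⁻¹. Weights always refer to coordinate functions. We pass to a finite cover of T to take square roots.

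For vector spaces V_i of dimensions v_i, put
$$R_v=\bigoplus_{a:i\to j}\operatorname{Hom}(V_i,V_j),\qquad F_v=\bigoplus_fV_{i(f)},\qquad G_v=\prod_i GL(V_i),$$
$$X_v^\circ=R_v\oplus\mathfrak g_v,\qquad X_v=X_v^\circ\oplus F_v .$$
The coordinates on the summand 𝔤_v=Lie G_v have weight z. A point (x,φ,s) of X_v is a framed representation of Q with an extra loop φ at each vertex.

We also write ω for the function tr ω on R_v. The equations dω=0 and φ·x=0, where φ·x is the infinitesimal action, cut out the A[φ]-modules in X_v°. Let 𝔅_v be the affine quotient of this scheme by G_v. We assume:

**(H)** For every v, the origin is the only T-fixed point of 𝔅_v.

By Thomason's localization theorem, the equivariant K-group of coherent sheaves on 𝔅_v becomes one-dimensional over Frac R(T), spanned by the origin. The coordinate of a class is its Euler characteristic χ. It commutes with proper pushforward and is multiplicative in external products.

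Put $E=zR_v^\vee\oplus yF_v^\vee$, where y acts on the summand f by y_f. On X_v consider the ℤ/2-graded complex
$$K_v=(-z^{1/2})^{\dim G_v-\dim R_v}\,y^{-v/2}\cdot\Lambda^\bullet E\otimes\mathcal O,\qquad D=d\omega\wedge+\iota_{\varphi\cdot x}.\tag{1}$$
The sign in the prefactor denotes a parity shift. Since ω is invariant, D²=0. Since κz=1, D is T-equivariant. The empty framing gives a complex on X_v°, with no factor involving y.

The components of dω and φ·x act null-homotopically on K_v. So for an invariant open U⊂X_v, the space H(U,K_v)^{G_v} is an 𝒪(𝔅_v)-module. Call U *finite* if this module is finitely generated, and then write χ(U) for its Euler characteristic. The affine space X_v is finite by Hilbert's theorem.

Write ζ(S)=ζ·dim S. Following [N], a framed representation (V,s) is *ζ-stable* if

- ζ(S)<0 for every nonzero subrepresentation S⊂V, and
- ζ(V/S)>0 for every proper subrepresentation S containing the framing vectors.

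For generic ζ, the group G_v acts freely on the stable locus U_v^{st}⊂X_v. The moduli scheme M⁴_ζ(v) of stable framed A[φ]-modules is projective over 𝔅_v, so U_v^{st} is finite. Define
$$Z_\zeta=\sum_v\chi(U_v^{st})\,q^v .$$

This is the usual fourfold invariant of the quiver presentation. Indeed, M⁴_ζ(v) is the zero scheme of the isotropic section (dω,φ·x) of the orthogonal bundle zR^∨⊕z⁻¹R. The complex (1) is its spinor complex, with the standard square-root twist and the insertion $\widehat\Lambda^\bullet(yF^\vee)$. The twisted spinor complex represents the Oh–Thomas virtual structure sheaf [OT; KR, §§2–3], and the sign in (1) fixes an orientation. We use this identification only in §7.

## 3. Proof of Theorem A

### 3.1 The contribution of one stratum

Write V=V′⊕V″ and v=v′+v″. Let P⊂G=G_v preserve V′, and let L be its Levi factor. We consider two cases.

- **Case I.** V′ is unframed, β=v′, and a cocharacter λ acts on (V′,V″) with weights (1,0).
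- **Case II.** V″ is unframed, β=v″, and λ acts with weights (0,−1).

Subscripts −, 0, + denote the λ-weight spaces of weights −1, 0, 1. Thus X₀=X_β°×X_{v−β}. Let K₀ be the external product of the complexes (1) on these two factors.

**Lemma 1.** *Let U⊂X_v and U₀⊂X₀ be invariant open sets. Suppose G×_P(U₀×X₊)→U is a closed embedding, with image Σ. Then*
$$H_\Sigma(U,K_v)^G\cong y^{\mp\beta/2}\,H(U_0,K_0)^L,$$
*with the upper sign in Case I and the lower sign in Case II. The isomorphism is linear over G-invariant functions.*

*Proof.* Along U₀×X₊, the normal bundle ν of Σ is the cokernel of an injection of bundles 𝔤/𝔭→X₋. Since X₋=R₋⊕𝔤₋⊕F₋, its rank is c=dim R₋+dim F₋. The torus T acts trivially on 𝔤/𝔭 and by z⁻¹ on the summand 𝔤₋ of X₋. Hence
$$\det\nu=z^{-\dim\mathfrak g_-}\det R_-\otimes\det F_- .\tag{2}$$

The local cohomology of 𝒪_U along Σ lies in degree c. It has an increasing exhaustive filtration with quotients Sym^mν⊗det ν, for m≥0. We must therefore compute the P-equivariant cohomology on U₀×X₊ of
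$$K_v\otimes\operatorname{Sym}^m\nu\otimes\det\nu .$$
Push forward to U₀, apply the Chevalley–Eilenberg complex Λ^•𝔤₊^∨⊗(−) of the unipotent radical of P, and take L-invariants. Since λ acts trivially on U₀, only terms of λ-weight zero contribute.

Now X₊^∨, 𝔤₊^∨ and the generators of ν have weight −1, and det ν has weight −c. The positive-weight part of E is zR₋^∨⊕yF₋^∨, which has rank exactly c. So every term has weight at most zero. Weight zero occurs only for m=0, in degree zero in X₊^∨ and 𝔤₊^∨, and in the summand
$$\Lambda^\bullet E_0\otimes\det(zR_-^\vee\oplus yF_-^\vee)\otimes\det\nu .\tag{3}$$

On X₀, the invariant sections dω and φ·x have λ-weight zero. The differential on (3) is therefore that of K₀. The parity shifts from exterior degree c and local cohomology degree c cancel.

By (2), the last two factors of (3) multiply to $z^{\dim R_--\dim\mathfrak g_-}$ in Case I, where F₋=0. In Case II there is an additional factor y^β. Symmetry of Q gives dim R₊=dim R₋, so the prefactor of K_v is $z^{\dim\mathfrak g_--\dim R_-}y^{-\beta/2}$ times that of K₀. Multiplying gives the stated factor.

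Finally, G-invariant functions on U₀×X₊ are pulled back from U₀. This gives the linearity. ∎

The direct-sum map 𝔅_β×𝔅_{v−β}→𝔅_v is finite. Suppose U₀=U′×U″ with both factors finite. The local cohomology sequence then shows that U is finite if and only if U∖Σ is, and that
$$\chi(U)=\chi(U\setminus\Sigma)+y^{\mp\beta/2}\chi(U')\chi(U'').\tag{4}$$

### 3.2 Two stratifications

Let U_v⁺⊂X_v° consist of the representations all of whose nonzero quotients have ζ>0. Let U_v⁻⊂X_v° consist of those all of whose nonzero subrepresentations have ζ<0. Both sets are open.

For subrepresentations we have ζ(S+S′)+ζ(S∩S′)=ζ(S)+ζ(S′). Together with genericity, this gives the following.

**(I)** For (V,s)∈X_v, a unique subrepresentation S maximizes ζ(S). It is characterized by S∈U⁺ and V/S∈U⁻.

**(II)** For (V,s)∈U_v⁻×F_v, a unique subrepresentation containing s maximizes ζ(S) among those containing s. It is characterized by (S,s) being stable and V/S∈U⁻.

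In either situation, stratify by v′=dim S, and remove the strata in decreasing order of ζ·v′. We check that Lemma 1 applies at each step.

The locus where the maximum is at most ζ·v′ is open. Over it, the proper map G×_P(X₀⊕X₊)→X_v is injective, by uniqueness of S. Its source there is G×_P(U₀×X₊), where U₀ is the product described in (I) or (II).

A tangent vector to a fibre is a homomorphism S→V/S, which in (II) kills s. A nonzero image would have both ζ>0 and ζ<0. So the map is unramified, and hence a closed embedding.

### 3.3 Conclusion

First take the empty framing and v≠0. In stratification (I), the last stratum is U_v⁺ if ζ·v>0 and U_v⁻ if ζ·v<0. The other of these two sets is empty. All remaining strata involve smaller dimension vectors. By induction, all U_v^± are finite. Put
$$\mathcal A=\sum_v\chi(X_v^\circ)q^v,\qquad\mathcal A_\pm=\sum_v\chi(U_v^\pm)q^v .$$
Equation (4) gives 𝒜=𝒜₊𝒜₋.

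Define Ω_α by 𝒜=Exp(−∑Ω_αq^α). This definition involves neither ζ nor a framing. The nonconstant terms of 𝒜_± have ±ζ·v>0, so
$$\mathcal A_-=\operatorname{Exp}\Big(-\sum_{\zeta\cdot\alpha<0}\Omega_\alpha q^\alpha\Big).\tag{5}$$

Now take any framing. Stratification (I) and induction show that U_v⁻×F_v is finite. Applying (4) to (I), and then to (II), gives
$$\sum_v\chi(X_v)q^v=\mathcal A_+(y^{-1/2}q)\;Z_\zeta\;\mathcal A_-(y^{1/2}q).$$
The left side does not depend on ζ. Taking all ζ_i>0 shows that it equals 𝒜(y^{-1/2}q). Therefore
$$Z_\zeta=\mathcal A_-(y^{-1/2}q)\big/\mathcal A_-(y^{1/2}q).$$
With (5), this proves Theorem A. ∎

## 4. Reduction to dimension three

Let U₃⊂R_v⊕F_v be the ζ-stable locus, and put 𝒩=U₃/G_v. The moduli scheme M³_ζ(v) of stable framed A-modules is the critical scheme of ω on 𝒩. It carries the symmetrized virtual structure sheaf $\widehat{\mathcal O}^{vir}=\mathcal O^{vir}\otimes K_{vir}^{1/2}$ of Nekrasov–Okounkov [O, §3].

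**Lemma 2.** *When all y_f=z, we have $\chi(U_v^{st})=(-1)^{w\cdot v}\chi(M^3_\zeta(v),\widehat{\mathcal O}^{vir})$.*

*Proof.* Add to D the contraction with φs∈F_v, which is now equivariant. The finite filtration by exterior degree in F_v^∨ shows that this does not change the K-class supported on M⁴_ζ(v).

The new complex is supported where φ·x=0 and φs=0. There φ is an endomorphism of V killing s. By stability, a nonzero image would have both ζ>0 and ζ<0, so φ=0. We may therefore restrict to the open set U₃×𝔤_v⊂U_v^{st}.

The action on U₃ is free. So, locally on U₃, the contraction complex is the pullback of Ω^•_𝒩 tensored with the Koszul resolution of 0∈𝔤_v. The inclusion of the pullback of Ω^•_𝒩 is thus a quasi-isomorphism for the contraction differential.

It remains one after adding dω∧. Indeed, both differentials have degree one for the grading "form degree plus twice polynomial degree in φ", and each degree contains finitely many terms.

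With n=dim 𝒩, the resulting class is
$$(-1)^{w\cdot v}(-z^{1/2})^{-n}\big(\Lambda^\bullet(z\Omega_{\mathcal N}),d\omega\wedge\big)=(-1)^{w\cdot v}z^{n/2}K_{\mathcal N}\otimes\mathcal O^{vir}.$$
Finally, $K_{vir}=z^nK_{\mathcal N}^2$. ∎

At a fixed point p, the virtual cotangent character is $T_p^*-\kappa T_p$, where T_p is the Zariski tangent space. Virtual localization therefore gives
$$\chi(M^3_\zeta(v),\widehat{\mathcal O}^{vir})=\mathsf N(M^3_\zeta(v))\tag{6}$$
whenever the right side is defined.

**Lemma 3.** *Let B be a point, or an affine line with weight u≠1. For the one-vertex quiver with dim B loops and zero potential, Ω₁=𝖭(B)/[κ] and Ω_n=0 for n>1.*

*Proof.* Condition (H) holds because the points of 𝔅_n are those of Symⁿ(B×ℂ). Take one framing arrow and ζ<0, so that M³(n)=Hilbⁿ(B).

For a point, the series at y=z is 1−q=Exp(−q). For a line, Hilbⁿ(B)=𝔸ⁿ with weights u,…,uⁿ. The q-binomial theorem gives
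$$\sum_n q^n\prod_{j=1}^n\frac{[zu^j]}{[u^j]}=\operatorname{Exp}\Big(\frac{[zu]}{[u]}q\Big).$$
In both cases the series is Exp(−𝖭(B)q). Compare with Theorem A, using [z]=−[κ]. ∎

## 5. Stable modules

From now on A belongs to family (a) or (b). It is positively graded and finite over its centre 𝒪(𝒳).

A T-invariant semisimple A[φ]-module is supported at the unique fixed point of 𝒳×ℂ. It is therefore a module over a finite-dimensional positively graded quotient of A, and so a sum of vertex simples. Thus (H) holds.

Fix a vertex k. For connected J∋k, let B_J be the fine moduli space of modules of dimension e_J in which every nonzero submodule is nonzero at k. Put Y=B_I. We use the following known facts.

1. Y→𝒳 is a toric crepant resolution with fibres of dimension at most one.
2. The universal module 𝒱=⊕L_i⁻¹, normalized by L_k=𝒪, is a tilting bundle. The functor Φ=RΓ(𝒱⊗−): D^b(Y)→D^b(A) is a T-equivariant, 𝒪(𝒳)-linear equivalence.
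3. The reduced central fibre is a union of rational curves C_j, j≠k. The L_i are globally generated, and L_i·C_j=δ_{ij}. In (a) the curves form a chain, ordered as I∖{k}. In (b) the three curves meet at a point.

For (a), these are the results of [N, §1] applied to A^{op}, which again belongs to family (a). For (b), they are the McKay equivalence [BKR] and the toric description of Y=(ℤ₂×ℤ₂)-Hilb(ℂ³). The proof in §6 will show that 𝖭(Y) does not depend on k.

**Lemma 4.** *If J≠I, then B_J is a reduced point or a line Spec ℂ[u], where u∈𝒪(𝒳) is a monomial. Moreover 𝖭(B_J)=N_J.*

*Proof.* In (a), the arrows of J pointing towards k are invertible, and we normalize them to 1. Then ξ and η act by scalars, and these scalars determine the opposite arrows. The only remaining relations say that the two boundary colours c, c′ vanish. So B_J=Spec ℂ[ξ,η]/(c,c′).

In (b), the relations say that every length-two path through three distinct vertices of J vanishes, since it equals the path through the fourth vertex. If |J|=1 we get a point. If |J|=2 we get a line with coordinate x_l². If J={k,i,j}, then i→k and j→k must both be invertible, and the relations kill the other four arrows. ∎

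A module V is *θ-stable* if θ(V)=0 and θ(S)<0 for all proper nonzero submodules S. It is *θ-semistable* if the weak inequalities hold.

**Lemma 5.** *The dimension vector of a T-invariant θ-stable module lies in Δ₊. For fixed θ and α∈Δ₊∖ℕδ, there is at most one such module of dimension α.*

*Proof.* Such a module S has only scalar endomorphisms. It is killed by the maximal ideal of the origin of 𝒳.

For modules M, M′ of dimensions d, d′ over a preprojective algebra Π, Crawley-Boevey's formula [CB, Lemma 1] states that
$$(d,d')=\hom(M,M')+\hom(M',M)-\operatorname{ext}^1(M,M').\tag{7}$$
Here (·,·) is the Cartan form.

In (a), ξ and η kill S, so S is a module over the preprojective algebra of the cycle. By (7), ∑(d_i−d_{i+1})²≤2, which means d∈Δ₊. If d∉ℕδ, then (d,d)=2. Two stable modules of this dimension then admit a nonzero map in one direction, so they are isomorphic.

In (b), S is killed by x₁²+x₂²+x₃². The quadric cone is ℂ²/±1, compatibly with the double cover of ℤ₂×ℤ₂ by the quaternion group. By the McKay description of preprojective algebras [CBH],
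$$A/(x_1^2+x_2^2+x_3^2)\cong e\Pi e,$$
where Π has affine type D₄ and e is the sum of the four outer idempotents.

The functor Πe⊗_{eΠe}− is fully faithful. It preserves finite dimensionality and the outer dimensions. Let d be the dimension of the image of S, with central entry d_c. By (7),
$$2(d,d)=\sum_{i\in I}(2d_i-d_c)^2\le4 .$$
Hence |d_i−d_j|≤1 for i,j∈I, and dim S∈Δ₊.

Suppose dim S=mδ+e_J with J≠I. The inequality is then an equality. It allows only d_c=2m+1, together with d_c=2m if |J|=1, or d_c=2m+2 if |J|=3. So two such modules satisfy (d,d′)=2−(d_c−d_c′)²≥1. Again (7) gives a nonzero map between them, and hence an isomorphism. ∎

Now let α=mδ+e_J with J≠I. Choose k∈J and j∉J. Put $C=\bigcup_{i\notin J}C_i$ and ℒ=L_j^m.

The curve C is connected and reduced. Also H¹(𝒪_C)=0, since H¹(𝒪_Y)=0 and Y has cohomological dimension at most one. Thus χ(𝒪_C)=1.

**Lemma 6.** *S_m=Φ(𝒪_C⊗ℒ) is a module of dimension α, and it is θ-stable for some θ∈α^⊥. The module S₀ is the fixed point of B_J.*

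*Proof.* The sheaf F=𝒪_C⊗ℒ is globally generated, and H¹(𝒱)=0. So Φ(F) is a module. Its i-th dimension is χ(F)−L_i·C=α_i.

Let $H=|I\setminus J|^{-1}\sum_{i\ne k}L_i$. This class is positive on every C_i, and H·C=1. For compactly supported sheaves put
$$\theta(\mathcal E)=\chi(\mathcal E)-(\mathcal L+H)\cdot[\mathcal E].$$
This is a linear function of dim Φ(ℰ), and θ(F)=0.

If Φ(ℰ) is a module, then ℰ has cohomology only in degrees −1 and 0, and H⁰(Y,ℋ⁻¹ℰ)=0. This follows from the hypercohomology spectral sequence, which degenerates, and from the facts that Φ is an equivalence and 𝒪 is a summand of 𝒱.

A submodule Φ(ℰ′)⊂Φ(F) with quotient Φ(ℰ″) therefore gives an exact sequence of sheaves
$$0\to\mathcal K\to\mathcal E'\to\mathcal I\otimes\mathcal L\to0 .$$
Here 𝒦=ℋ⁻¹ℰ″, and ℐ⊂𝒪_C is an ideal. All these sheaves are supported on the central fibre.

If 𝒦≠0, then H⁰(𝒦)=0 forces 𝒦 to be one-dimensional with χ(𝒦)≤0. So θ(𝒦)<0. If 0≠ℐ≠𝒪_C, then H⁰(ℐ)=0, so θ(ℐ⊗ℒ)=χ(ℐ)−H·[ℐ]<0. This proves stability.

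For m=0 we have θ(e_i)>0 for all i≠k. So every nonzero submodule of S₀ is nonzero at k, and S₀ is a T-fixed point of B_J. ∎

## 6. Proof of Theorem B

By Theorem A, it suffices to show that Ω_{mδ+e_J}=N_J/[κ] on Δ₊, and that Ω vanishes elsewhere.

### 6.1 Isolating a ray

Fix a primitive α∈ℕ^I and a vertex k with α_k>0. Use one framing arrow, at k. Choose θ with θ^⊥∩ℤ^I=ℤα.

For given n, take ζ=θ−ε(1,…,1) with ε>0 small and generic. Then P_n=M³_ζ(nα) parametrizes pairs (V,s) such that V is θ-semistable and s∈V_k lies in no proper submodule with θ=0.

For 0≠β≤nα, we have ζ·β<0 if and only if θ·β≤0. Such vectors can sum to nα only if all of them lie in ℕα. Theorem A and Lemma 2 therefore give
$$\sum_n(-1)^{n\alpha_k}\chi(P_n,\widehat{\mathcal O}^{vir})\,x^n=\operatorname{Exp}\Big(\sum_{n\ge1}[z^{n\alpha_k}]\,\Omega_{n\alpha}\,x^n\Big).\tag{8}$$

Let 𝒞 be the extension closure of the T-invariant θ-stable modules. If (V,s) is a fixed point of P_n, then T permutes the finitely many stable factors of V. Since T is connected, it fixes each of them. So V∈𝒞.

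If α∉Δ₊, then no multiple of α lies in Δ₊. By Lemma 5, P_n has no fixed points for n>0. So Ω_{nα}=0.

For the remaining rays we use a comparison with Quot schemes.

**Lemma 7.** *Let 𝒮 be a T-equivariant flat family of modules of dimension α over a variety B with finite fixed locus. Suppose Ψ(ℰ)=Γ(B,𝒮⊗ℰ) is an equivalence from the finite-length sheaves supported on B^T to 𝒞. Then P_n and Quot_B(𝒮_k^∨,n) have the same fixed points and the same tangent characters there.*

*Proof.* A vector s∈Ψ(ℰ)_k is a map 𝒮_k^∨→ℰ. Submodules of Ψ(ℰ) with θ=0 lie in 𝒞, and so correspond to subsheaves of ℰ. Thus the pair is stable exactly when this map is surjective. This identifies the fixed points.

The construction works in families, so it induces equivariant linear maps on tangent spaces. A first-order deformation of an object of 𝒞 is a self-extension, and hence again lies in 𝒞. The equivalence therefore also identifies first-order deformations of the pairs. ∎

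### 6.2 The imaginary ray

Let α=δ, and choose θ_i>0 for i≠k. The θ-stable modules of dimension δ are the 𝒱_p=Φ(𝒪_p), for p∈Y.

There are no other θ-stable modules, by the following argument, which follows [BKR]. Suppose Φ(ℰ) were one. Stability gives Hom(ℰ,𝒪_p)=Hom(𝒪_p,ℰ)=0 for all p. By Serre duality, Ext^i(ℰ,𝒪_p)=0 unless i=1 or 2. So ℰ is locally a two-term complex of vector bundles.

Its support lies in a fibre of Y→𝒳, which has codimension at least two. A map of vector bundles on Y that is invertible outside codimension two is invertible. Hence ℰ=0, a contradiction.

Lemma 7 now applies with B=Y and 𝒮=𝒱, and the Quot scheme is Hilbⁿ(Y). Its fixed points and tangent spaces are products of those for the toric charts. Tangent spaces at monomial ideals of Hilbⁿ(ℂ³) have no trivial weight [BF].

Okounkov's theorem [O, Theorem 3.3.6] states that
$$\sum_n(-x)^n\,\mathsf N(\operatorname{Hilb}^n\mathbb C^3)=\operatorname{Exp}\frac{\mathsf N(\mathbb C^3)}{[\kappa^{1/2}x][\kappa^{1/2}x^{-1}]}=\operatorname{Exp}\Big(\frac{\mathsf N(\mathbb C^3)}{[\kappa]}\sum_{n\ge1}[z^n]x^n\Big).$$
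Multiply over the charts and compare with (6) and (8). This gives Ω_{nδ}=𝖭(Y)/[κ] for all n≥1.

### 6.3 The real rays

Let α=mδ+e_J with J≠I. Perturb the parameter of Lemma 6 within α^⊥ so that θ^⊥∩ℤ^I=ℤα. The module S_m remains stable. By Lemma 5, 𝒞 is its extension closure.

The autoequivalence τ=Φ∘(−⊗ℒ)∘Φ⁻¹ sends S₀ to S_m. Hence
$$\operatorname{Ext}^1(S_m,S_m)\cong\operatorname{Ext}^1(S_0,S_0)=T_{S_0}B_J .\tag{9}$$
We construct a family 𝒮 over B=B_J to which Lemma 7 applies.

If B is a point, take 𝒮=S_m. By (9), 𝒞 consists of direct sums of copies of S_m.

If B=Spec ℂ[u], regard its universal family as a finitely generated graded A-module, and let 𝒮 be its image under τ. The cone of the central element u on 𝒮 is S_m. By the graded Nakayama lemma, 𝒮 is a module, free of finite rank over ℂ[u], with 𝒮/u𝒮=S_m.

The self-extension 𝒮/u²𝒮 does not split, because u acts nontrivially on it. By (9), Ψ therefore induces isomorphisms on Hom and Ext¹ of the simple object. The source category has Ext²=0. Induction on length and the five lemma now show that Ψ is an equivalence onto 𝒞.

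Next we check that the Quot scheme has isolated fixed points. Restriction identifies (S_m)_k=H⁰(C,ℒ) with H⁰(C_j,𝒪(m)). Its weights are a, ab,…,ab^m, where b≠1 is the weight of a coordinate on C_j.

When B is a line, u and b are multiplicatively independent. Otherwise a positive power of the regular monomial u would be nonconstant on the compact curve C_j. So, in both cases, the weight spaces of Γ(B,𝒮_k^∨) have dimension at most one. The smooth scheme Quot_B(𝒮_k^∨,n) therefore has finitely many fixed points.

This Quot scheme is the moduli space M³(n) for the quiver of Lemma 3, with α_k=m+1 suitably weighted framing arrows and negative stability. Apply Theorem A to that quiver. Together with Lemmas 2, 3 and 7 and equation (6), it evaluates the left side of (8) as
$$\operatorname{Exp}\big([z^{\alpha_k}]\,\mathsf N(B_J)\,x/[\kappa]\big).$$
So Ω_α=N_J/[κ], and Ω_{nα}=0 for n>1. This proves Theorem B. ∎

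## 7. Consequences

Throughout this section there is one framing arrow, at the vertex 0.

### 7.1 Nagao's theorem

In family (a), put y=z and let κ^{1/2}→1. By [N, §3.5], each factor in (6) tends to −1, and the sum tends to the numerical invariant D_ζ(v). Theorem B becomes
$$\sum_v(-1)^{v_0}D_\zeta(v)q^v=\prod_{\alpha\in\Delta_+,\ \zeta\cdot\alpha<0}(1-q^\alpha)^{n_\alpha\alpha_0}.$$
Here n_α=1, −1 or −N according as B_J is a point, a line or Y.

For a real root, n_α=−ε(α) in Nagao's notation. After his change of signs from weighted to ordinary Euler characteristics, the factor of a real wall is $(1-\varepsilon(\alpha)q^\alpha)^{-\varepsilon(\alpha)\alpha_0}$. This is his main theorem.

### 7.2 The Cao–Kool–Monavari formulas

Put 𝔮=q^δ and $q_J=q^{e_J}$. We have N_J=N_{I∖J} for proper J, and
$$\sum_{n\ge1}[y^n]\mathfrak q^n=-\frac{[y]}{[y^{1/2}\mathfrak q][y^{1/2}\mathfrak q^{-1}]}.$$
Summing over m in Theorem B gives the following.

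**Corollary 8.** *If all ζ_i<0, then*
$$Z_\zeta=\operatorname{Exp}\Bigg(\frac{[y]}{[z][y^{1/2}\mathfrak q][y^{1/2}\mathfrak q^{-1}]}\Big(\mathsf N(Y)+\sum_{J\not\ni0}N_J\,(q_J+q_J^{-1})\Big)\Bigg),$$
*where J runs over nonempty connected subsets.*

By Oh–Thomas localization [OT, Theorem 7.3], an isolated reduced fixed point of M⁴_ζ(v) contributes ±[−𝗏]. Here the bracket is extended multiplicatively to virtual characters, and
$$\mathsf v=(1-y)V_0^\vee+(1-z)(R_v^\vee-\operatorname{Lie}G_v).\tag{10}$$

Let Γ=ℤ_r, which is family (a) with one colour, or let Γ=ℤ₂×ℤ₂. In the chamber of Corollary 8, M⁴ is the Hilbert scheme of [ℂ⁴/Γ]. Its fixed points are reduced and are indexed by coloured solid partitions π [CKM].

Let t₁,t₂,t₃ and t₄=z be the coordinate weights, and let Z_π be the character of π. Up to inverting monomials, which only changes a sign, (10) equals
$$\mathsf v_\pi^\Gamma=\Big(Z_\pi-y\overline{Z_\pi}-\prod_{i=1}^3(1-t_i^{-1})\,Z_\pi\overline{Z_\pi}\Big)^\Gamma .$$
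Corollary 8 therefore evaluates $\sum_\pi\pm[-\mathsf v_\pi^\Gamma]\,q^\pi$. These are the two orbifold vertex formulas conjectured in [CKM], with signs supplied by the orientation in (1). Setting y=z gives the threefold series, including those of the noncommutative conifold and of [ℂ³/ℤ₂×ℤ₂].

### 7.3 The Cao–Toda conjecture

Cao and Toda predict more than an identity of total series. They predict that wall-crossing holds separately over each stable object on the wall.

Let α=mδ+e_J with J≠I, and let θ^⊥∩ℤ^I=ℤα. Since Ω_α≠0, equation (8) and Lemma 5 show that there is a unique T-invariant θ-stable module S. Put ζ^±=θ±ε(1,…,1), with ε sufficiently small for each dimension vector.

Let I₀ be a T-fixed θ-stable framed A[φ]-module. Let Z^±_{I₀} be the part of Z_{ζ^±} contributed by the fixed points whose θ-polystable reduction is I₀⊕S^{⊕r} for some r≥0.

**Proposition 9.** *If all the schemes M⁴_{ζ^±}(v) have finitely many fixed points, then*
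$$Z^-_{I_0}=Z^+_{I_0}\cdot\operatorname{Exp}\big([y^{\alpha_0}]N_Jq^\alpha/[\kappa]\big).$$

*Proof.* Let U^θ_{nα}⊂X°_{nα} be the θ-semistable locus. It equals U⁻_{nα} for the parameter ζ⁻. Restricting (5) to the ray, as in §6.1, gives
$$\mathcal A_\theta:=\sum_n\chi(U^\theta_{n\alpha})q^{n\alpha}=\operatorname{Exp}(-\Omega_\alpha q^\alpha).$$

Fix p=I₀⊕S^{⊕r}, of dimension v. In the θ-GIT quotient of X_v, the subscheme defined by the relations has finitely many fixed points. By Sumihiro's theorem, p has an invariant affine neighbourhood O containing none of the others. Let U⊂X_v be its preimage. Define χ as in §2, using the subscheme of O defined by the relations in place of 𝔅_v.

Stratify U by (I) for ζ⁺, or by (II) for ζ⁻. In each case, the sets U₀ are the preimages of O in
$$U^\theta_{n\alpha}\times U^{st,\zeta^\pm}_{v-n\alpha}.$$
The map to O is constant along X₊, so Lemma 1 applies.

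The good quotient of the displayed product is projective over the θ-quotient. On the locus of the relations, its first factor has the single fixed point S^{⊕n}. By localization, χ(U₀) is therefore χ(U^θ_{nα}) times the contribution of the ζ^±-stable fixed points over I₀⊕S^{⊕(r−n)}. It is zero if n>r.

Equating the two expressions for χ(U) and summing over r gives
$$\mathcal A_\theta(y^{-1/2}q)\,Z^+_{I_0}=Z^-_{I_0}\,\mathcal A_\theta(y^{1/2}q).\qquad∎$$

For the conifold, the fixed points are finite and reduced [CT], and N_J=1. The Koszul resolution of A[φ] shows that (10), without its y-term, is a square root of V₀+V₀^∨−χ(V,V). This is the virtual tangent character used in [CT].

Now take the cohomological limit, with y=e^{bμ}, z=e^{bλ₃}, the other weights scaled likewise, and b→0. The fixed-point terms become those of [CT], with definite signs. The ratio in Proposition 9 becomes
$$(1-q^\alpha)^{\alpha_0\,\mu/\lambda_3}.$$
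This is the Cao–Toda conjecture, for every real wall and every I₀.

**Scope.** Our fourfold invariants are defined using the quiver presentation. The comparisons with [CKM] and [CT] are made at isolated fixed points, where their formulas are identities up to a choice of signs. We have not compared the quiver and sheaf-theoretic obstruction theories along non-isolated fixed loci.
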